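# Topological Chern–Simons vortices are not determined by their zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological solutions of the self-dual Chern–Simons–Higgs equation in the plane have been known since 1991 to exist for every prescribed set of $N$ vortex points. Their uniqueness has remained open. We show that it fails. For every $N\ge 9$, a suitable regular $N$-gon carries at least three topological solutions, and an open set of configurations carries at least $2^{\lfloor N/9\rfloor}$. Uniqueness also fails, at some value of the coupling constant, for every configuration of two or more points whose multiplicities are all large. For $N\le2$ we prove uniqueness at every separation. We also answer a question of Huang and Lin on the torus. The basic estimate comes from the level-set isoperimetric method that J. Wang, Z.-A. Wang and W. Yang applied to the Keller–Segel system.

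## 1. The problem and the results

Put $f(t)=e^t(1-e^t)$. Given $P=(p_1,\dots,p_N)\in(\mathbb R^2)^N$, with repetitions allowed, consider

$$
\Delta u+f(u)=4\pi\sum_{j=1}^N\delta_{p_j}\qquad\text{in }\mathbb R^2. \tag{1}
$$

A solution is *topological* if $u(x)\to0$ as $|x|\to\infty$.

Equation (1) describes the self-dual vortices of Hong–Kim–Pac and Jackiw–Weinberg [HKP, JW]. Here $e^u$ is the squared modulus of the Higgs field, and the *vortices* $p_j$ are its zeros. Different solutions therefore give gauge-inequivalent fields with the same zeros. Placing a coupling constant $\varepsilon^{-2}$ in front of $f$ is equivalent to replacing $P$ by $P/\varepsilon$.

### Previous results

For the Abelian Higgs model, Taubes [Tau] proved that the zeros determine the solution. For (1), R. Wang [W] proved that a topological solution exists for every $P$, and Spruck and Yang [SY] constructed a maximal one. Since $f$ is not monotone, the usual uniqueness proof fails. The uniqueness problem is recorded, for example, in [D] and [HL]. The best results I know of are the following.

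- Chen, Hastings, McLeod and Yang [CHMY] proved uniqueness of the radial topological solution when all the vortices coincide.
- Choe [C] proved uniqueness and nondegeneracy when the distances between distinct vortices are all at least $C(N)$, or all at most $1/C(N)$, for a large constant $C(N)$. See [HL, Theorem B] for this formulation. Intermediate distances are not covered, even for $N=2$.
- On a flat torus, Choe [C] and Tarantello [Tar] proved uniqueness of solutions of topological type for $\varepsilon<\varepsilon(p_1,\dots,p_N)$. Huang and Lin [HL] asked whether this threshold can be chosen to depend only on $N$. They proved uniqueness for colliding vortices whose rescaled clusters satisfy Choe's conditions.

### New results

Throughout, we write

$$
s=e^u,\qquad V=f'(u)=s-2s^2,\qquad Q(\varphi)=\int\big(|\nabla\varphi|^2-V\varphi^2\big).
$$

We call $u$ *unstable* if $Q(\varphi)<0$ for some $\varphi\in H^1(\mathbb R^2)$. This refers to the scalar equation (1), not to the dynamics of the gauge theory.

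**Theorem 1.** Let $N\ge9$.

(a) For some $R>0$, equation (1) with $p_j=Re^{2\pi ij/N}$ has at least three topological solutions, one of which is unstable.

(b) There is a nonempty open set of $P\in(\mathbb R^2)^N$ for which (1) has at least $2^{\lfloor N/9\rfloor}$ topological solutions.

**Theorem 2.** There is an absolute constant $n_0$ with the following property. Suppose that $P$ contains at least two distinct points, and that each of its points has multiplicity at least $n_0$. Then, for some $R>0$, the configuration $RP$ has at least three topological solutions.

Together with Choe's theorem, this gives a complete criterion when all multiplicities are at least $n_0$: uniqueness holds for every coupling constant if and only if there is just one vortex point.

**Theorem 3.** If $N\le2$, then (1) has exactly one topological solution for every $P$. It satisfies $Q(\varphi)>0$ for all $\varphi\neq0$, and $\Delta+V:H^2\to L^2$ is invertible.

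**Corollary 4.** Let $\mathbb T$ be a flat torus, and let $P$ belong to the open set constructed for Theorem 1(b). For all small $\varepsilon>0$, the equation

$$
\Delta u+\varepsilon^{-2}f(u)=4\pi\sum_j\delta_{\varepsilon p_j}\quad\text{on }\mathbb T
$$

has $2^{\lfloor N/9\rfloor}$ distinct solutions that tend to $0$ locally uniformly on $\mathbb T\setminus\{0\}$ as $\varepsilon\to0$. Thus the question of Huang and Lin has a negative answer for every $N\ge9$.

The cases $3\le N\le8$ are not decided here.

### Method

Wang, Wang and Yang [WWY], following Horstmann and Lucia [HoL], study semilinear equations with a source term and an absorption term. They integrate the equation over level sets and apply the coarea, Cauchy–Schwarz and isoperimetric inequalities to get an integral inequality. An earlier argument of this kind is Ding's lemma in [CL].

Applied to (1), this method gives a bound that is independent of the positions of the vortices (§2). The bound keeps solutions from losing their boundary condition at infinity. We can therefore prescribe a value of $u$ and treat the size of the configuration as an unknown (§3). For a suitable prescribed value, the resulting solution is unstable (§§4–5). An unstable solution forces further solutions on both sides of it (§6). For $N\le2$, the same inequality rules out instability (§7).

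## 2. The level-set inequality

In this section and in §7 we allow the right-hand side $4\pi\sum\alpha_j\delta_{p_j}$ with real weights $\alpha_j>0$, and write $N=\sum\alpha_j$. For any solution, $u-\sum\alpha_j\log|x-p_j|^2$ is $C^2$. For integer weights, $s$ is smooth. If $u\le0$, then

$$
0\le f(u)\le\tfrac14,\qquad -1\le V\le\tfrac18 .
$$

**Lemma 5.** Let $D$ be a disc containing the vortices, or the whole plane. Let $u$ be a solution in $D$ that tends to $0$ at $\partial D$, or at infinity, respectively. Then $u<0$. For $t<0$ put

$$
\mu(t)=|\{u<t\}|,\qquad M(t)=4\pi N-\int_{\{u<t\}}f(u).
$$

Then

$$
M(t)\ge(1-e^t)\sqrt{4\pi\mu(t)}, \tag{2}
$$

$$
\int_D(1-s)^2\le4\pi N^2. \tag{3}
$$

*Proof.* At a positive maximum we would have $\Delta u=-f(u)>0$. Hence $u\le0$, and the strong maximum principle gives $u<0$.

Away from the vortices $\Delta u<0$, so the critical set of $u$ has measure zero. By the coarea formula, $\mu$ and $M$ are locally absolutely continuous, and almost everywhere

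$$
\mu'(t)=\int_{\{u=t\}}|\nabla u|^{-1},\qquad M'(t)=-f(t)\mu'(t).
$$

The set $\{u<t\}$ is relatively compact in $D$ and contains all the vortices. For regular values $t$, the divergence theorem gives $M(t)=\int_{\{u=t\}}|\nabla u|$. In particular $M\ge0$. The Cauchy–Schwarz and isoperimetric inequalities give

$$
M(t)\mu'(t)\ge\mathcal H^1(\{u=t\})^2\ge4\pi\mu(t).
$$

Thus $-(M^2)'\ge8\pi f\mu$. Integrate from $t$ to $0$, and use Fubini's theorem and $\int_\tau^0f=\frac12(1-e^\tau)^2$. The result is

$$
M(t)^2\ge4\pi\int_D\big(1-e^{\max(u,t)}\big)^2 .
$$

Restricting the integral to $\{u<t\}$ gives (2). Using $M\le4\pi N$ and letting $t\to-\infty$ gives (3). ∎

We use the following standard consequence of Harnack's inequality and interior estimates. If $w\le0$ and $|\Delta w|\le\frac14$ in a connected open set, then on each compact subset

$$
\sup|w|+\sup|\nabla w|\le C\,(1+\inf|w|), \tag{4}
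$$

where $C$ depends only on the two sets.

**Lemma 6.** (a) A solution $u\le0$ in $\mathbb R^2$ with $\int(1-s)^2<\infty$ is topological.

(b) For each $N$ there is $d=d(N)\ge2$ such that every topological solution of total weight at most $N$ satisfies $s\ge\frac12$ at all points whose distance from the vortices is at least $d$.

*Proof.* At distance at least $1$ from the vortices, (4) gives

$$
|\nabla s|\le Ce^u(1+|u|)\le C .
$$

A Lipschitz function in $L^2$ tends to zero at infinity, which proves (a).

For (b), suppose that $s(x_0)<\frac12$, and let $d_0$ be the distance from $x_0$ to the vortices. The component of $\{s<\frac12\}$ containing $x_0$ is bounded. It contains a vortex, because $u$ is superharmonic away from the vortices. It therefore meets every circle $|x-x_0|=k$, where $k$ is an integer with $1\le k\le d_0-2$. By the gradient bound, each such circle contains the centre of a disc of fixed radius $c<\frac12$ on which $s\le\frac34$. These discs are disjoint, so (3) gives $d_0\le3+CN^2$. ∎

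We also need a bound near the vortices. Let $u$ be a topological solution of (1), and let $p$ be a vortex of multiplicity $n$. Green's formula on $B_\rho(x)$, together with $u<0$ and $f(u)\le\frac14$, gives

$$
u(x)\le\frac{\rho^2}{16}-2n\log\frac{\rho}{|x-p|}.
$$

Taking $\rho=4\sqrt n$, we obtain

$$
s(x)\le(e/16)^n<\tfrac14\qquad\text{if }|x-p|\le\sqrt n. \tag{5}
$$

## 3. Topological solutions with a prescribed value

**Proposition 7.** Fix a configuration $P$, an interval $I=[R_0,R_1]\subset(0,\infty)$, a closed disc $K$, and a continuous function $\beta:C(K)\times I\to\mathbb R$. Assume that

- $\beta(s,R_0)<\frac14$ for every topological solution with configuration $R_0P$;
- $\beta(s,R_1)>\frac14$ for every topological solution with configuration $R_1P$.

Then there are $R\in I$ and a topological solution with configuration $RP$ such that $\beta(s,R)=\frac14$. This solution can be chosen invariant under all rotations about $0$ that permute the points of $P$, counted with multiplicity.

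*Proof.* Take $L$ large. Let $\mathcal C$ be the closed convex set of functions $\sigma\in C(\overline{B_L})$ that satisfy $0\le\sigma\le1$ and have the stated rotational invariance. For $(\sigma,R)\in\mathcal C\times I$, solve the linear problem

$$
\Delta u=4\pi\sum_j\delta_{Rp_j}-\sigma(1-\sigma)\ \text{ in }B_L,\qquad u=0\ \text{ on }\partial B_L .
$$

Let $\Pi:\mathbb R\to I$ be the nearest-point projection, and define

$$
T(\sigma,R)=\Big(\min(1,e^u),\ \Pi\big(R+\tfrac14-\beta(\sigma,R)\big)\Big).
$$

We have $e^u=|b_R|^2e^v$, where $b_R$ is the Blaschke product of $B_L$ with zeros $Rp_j$ and $\|v\|_{C^1}\le C_L$. So $T$ is a continuous self-map of $\mathcal C\times I$ with relatively compact image. By Schauder's theorem it has a fixed point $(s_L,R_L)$. Let $u_L$ be the corresponding solution of the linear problem.

On $\{u_L>0\}$ we have $s_L=1$, so $u_L$ is harmonic there. By the maximum principle this set is empty. Hence $s_L=e^{u_L}$, and $u_L$ solves (1) in $B_L$ with zero boundary values. The second component of the fixed-point equation says that one of the following holds:

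$$
\beta=\tfrac14;\qquad R_L=R_0\ \text{ and }\ \beta\ge\tfrac14;\qquad R_L=R_1\ \text{ and }\ \beta\le\tfrac14, \tag{6}
$$

where $\beta=\beta(s_L,R_L)$.

Now let $L\to\infty$, and put $v_L=u_L-\sum\log|x-R_Lp_j|^2$. Then $|\Delta v_L|\le\frac14$, and $v_L\le0$ outside a fixed disc. So the $v_L$ are locally uniformly bounded above. If $v_L(0)\to-\infty$ along a sequence, then (4) shows that $s_L\to0$ locally uniformly. This contradicts (3).

By (4) and elliptic estimates, along a sequence we have $R_L\to R$ and $v_L\to v$ in $C^1_{\rm loc}$. The limit gives a solution $u\le0$ with configuration $RP$. It satisfies (3) by Fatou's lemma, so it is topological by Lemma 6(a). One of the alternatives in (6) holds for the limit, and the hypotheses exclude the last two. ∎

## 4. An unstable solution on the regular polygon

**Proposition 8.** For every $N\ge9$ there are $R>0$ and an unstable topological solution with $p_j=Re^{2\pi ij/N}$.

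*Proof.* Apply Proposition 7 to the $N$th roots of unity, with $\beta(s,R)=s(0)$, $R_0=1$ and $R_1=d(N)$. Its hypotheses follow from (5) and Lemma 6(b). We obtain a radius $R$ and a topological solution $u$, invariant under rotation by $2\pi/N$, with

$$
s(0)=\tfrac14 .
$$

We show that $u$ is unstable. Use the complex coordinate $z$, and set

$$
\xi=|z|^2/16,\qquad X=R^2/16 .
$$

A bar denotes the mean over a circle centred at $0$, regarded as a function of $\xi$. On radial functions, $\Delta=\frac14\partial_\xi(\xi\partial_\xi)$. Define $y$ and $w$ by

$$
s=\tfrac14e^{-y},\qquad y=w-\log\big|1-(z/R)^N\big|^2 .
$$

Then $w$ is smooth, $w(0)=0$ and $\Delta w=f(u)$. At infinity, $w=2N\log|z|+O(1)$. Averaging over circles gives

$$
\bar w(\xi)=\int_0^\xi4\,\overline{f(u)}(\eta)\,\log\frac\xi\eta\,d\eta,
\qquad
\bar y=\bar w-N\log^+\frac{\xi}{X}. \tag{7}
$$

**Step 1: lower bounds for $X$.** Suppose that $s\le\frac14$ on $\{\xi\le a\}$, where $0\le a\le N$. Then $4f(u)\le\frac34$ on this disc, and $4f(u)\le1$ everywhere. Since $\bar y>-\log4$, evaluating (7) at $\xi=N$ gives

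$$
N\log\frac NX<\log4+N-\frac a4\Big(1+\log\frac Na\Big).
$$

With $a=0$ we obtain

$$
X>\frac Ne\,4^{-1/N}\ge\frac9e\,4^{-1/9}>2.8 . \tag{8}
$$

Since $\frac58(1+\log3.6)>1.42>\log4$, the choice $a=2.5$ gives

$$
s\le\tfrac14\ \text{ on }\{\xi\le2.5\}\quad\Longrightarrow\quad X>N/e>3.3 . \tag{9}
$$

**Step 2: $w$ is nearly radial.** We claim that on each circle centred at $0$,

$$
\max w-\min w\le\Big(\frac1{\cos(\pi/N)}-1\Big)\xi\le0.065\,\xi . \tag{10}
$$

Take two points of the circle, and let $S$ be the reflection in a line through $0$ that exchanges them. The function $\tilde w=w-w\circ S$ is bounded, and $|\Delta\tilde w|\le\frac14$. By the rotational invariance of $w$, it vanishes on the mirror line and on all rotations of that line by multiples of $\pi/N$.

In a sector between consecutive lines, measure the angle $\theta$ from the bisector, and put

$$
B=\xi\Big(\frac{\cos2\theta}{\cos(\pi/N)}-1\Big).
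$$

Then $B\ge0$ and $\Delta B=-\frac14$. For $\delta>0$, the functions $B\pm\tilde w+\delta\xi\cos2\theta$ are superharmonic in the sector. They are nonnegative on its sides and tend to $+\infty$ at infinity, so they are nonnegative throughout. Letting $\delta\to0$ gives $|\tilde w|\le B$. This proves (10), because $1/\cos(\pi/9)<1.065$.

**Step 3: $s\le\frac14$ on $\{\xi\le3.15\}$.** Let

$$
E(t)=\int_0^t\frac{1-e^{-\tau}}\tau\,d\tau .
$$

This function is concave. The classical identity $E(t)=\gamma+\log t+\int_t^\infty e^{-\tau}\tau^{-1}d\tau$, where $\gamma=0.5772\ldots$ is Euler's constant, gives $E(t)>\gamma+\log t$.

For $0<a<X_0\le X$, define

$$
H(\xi)=E(3\xi/4)-0.065\,\xi-2\log\big(1+(\xi/X_0)^4\big).
$$

We claim that *if $H(a)>0$, then $s\le\frac14$ on $\{\xi\le a\}$.*

The function $H$ is concave on $[0,X_0]$, and $H(0)=0$. So $H(a)>0$ implies $H>0$ on $(0,a]$.

By rotational invariance, $\nabla u(0)=0$ and $D^2u(0)$ is a multiple of the identity. Since $\Delta u(0)<0$, the origin is a strict local maximum of $u$. If the claim fails, there is therefore a smallest $\xi_1\in(0,a]$ such that $y$ vanishes somewhere on the circle $\{\xi=\xi_1\}$.

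On $\{\xi\le\xi_1\}$ we have $y\ge0$, and hence

$$
\tfrac34e^{-y}\le4f(u)\le\tfrac34 .
$$

By (7), $\bar y=\bar w\le\frac34\xi$ there. Jensen's inequality now gives

$$
(\xi\bar w')'=4\,\overline{f(u)}\ge\tfrac34e^{-3\xi/4},
\qquad\text{and so}\qquad
\bar w(\xi)\ge E(3\xi/4).
$$

Also $|z/R|^N=(\xi/X)^{N/2}\le(\xi/X_0)^4$. Together with (10), these bounds give $y\ge H(\xi_1)>0$ on the whole circle $\{\xi=\xi_1\}$. This contradiction proves the claim.

By (8) we may apply the claim with $(a,X_0)=(2.5,\,2.8)$, for which

$$
H(a)>1.205-0.163-0.985>0 .
$$

By (9) we may then apply it with $(a,X_0)=(3.15,\,3.3)$, for which

$$
H(a)>1.436-0.205-1.210>0 .
$$

This completes Step 3.

**Step 4: a negative direction.** We use the inequality

$$
(1-e^{-t})^2\le\tfrac49t\qquad(t\ge0).
$$

To prove it, note that the maximum of $(1-e^{-t})^2/t$ is attained at a point $t>0$ with $e^t=1+2t$. This forces $t>1$, and the maximum equals $4t/(1+2t)^2\le\frac49$.

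On $\{\xi\le3.15\}$ we have $y\ge0$, $\bar y\le\frac34\xi$, and

$$
4V=\tfrac12-\tfrac12(1-e^{-y})^2 .
$$

Therefore

$$
4\bar V(\xi)\ge\max\Big(0,\ \frac12-\frac\xi6\Big)\qquad(0\le\xi\le3.15). \tag{11}
$$

The circle $\{\xi=3.15\}$ has radius $r_1=\sqrt{50.4}<7.1$. Define $\varphi\in H^1(\mathbb R^2)$ by

$$
\varphi=(1-2\xi/9)^2\quad(|z|\le r_1),\qquad
\varphi=0.09\,e^{-(|z|-r_1)}\quad(|z|\ge r_1).
$$

Using $V\ge-1$ outside $B_{r_1}$, we get

$$
\frac{Q(\varphi)}{4\pi}\le
\int_0^{3.15}\xi\varphi_\xi^2\,d\xi
+\frac{0.09^2}{2}\Big(r_1+\frac12\Big)
-\int_0^{3.15}4\bar V\varphi^2\,d\xi .
$$

The first term equals $\int_0^{0.7}4t(1-t)^2\,dt<0.3055$. The second is less than $0.0308$. By (11), the last integral is at least

$$
\int_0^{9/2}\Big(\frac12-\frac\xi6\Big)\Big(1-\frac{2\xi}9\Big)^4d\xi=\frac9{20}-\frac9{80}=0.3375 .
$$

Since $0.3055+0.0308<0.3375$, we conclude that $Q(\varphi)<0$. ∎

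## 5. An unstable solution for vortices of large multiplicity

The next lemma combines a gradient estimate in the style of Cheng–Yau and Modica [CYau, M] with the two-dimensional Liouville argument of [BCN, GG]. We give the proof because our solutions need not be bounded.

**Lemma 9.** There is an absolute constant $L_0$ with the following property. Suppose that $u\le0$ solves $\Delta u+f(u)=0$ in $B_{L_0}$, with $s(0)=\frac14$ and $\nabla u(0)=0$. Then $Q(\varphi)<0$ for some $\varphi\in C_c^\infty(B_{L_0})$.

*Proof.* Suppose not. By (4) and elliptic estimates, there is an entire solution $u\le0$ with $s(0)=\frac14$, $\nabla u(0)=0$, and $Q\ge0$ on $C_c^\infty(\mathbb R^2)$.

*The gradient is bounded.* Fix $0<\delta\le1$, and put

$$
h(t)=2-e^t-\delta t,\qquad Z=\int_0^u\frac{dt}{h(t)},\qquad q=|\nabla Z|^2 .
$$

Below, $f$, $h$ and their derivatives are evaluated at $u$. Thus $h\ge1$, $\delta\le|h'|\le2$ and $h''=-s$.

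We have $\Delta Z=-h'q-f/h$, and therefore

$$
|D^2Z|^2\ge\tfrac12(\Delta Z)^2\ge\tfrac12h'^2q^2+qfh'/h .
$$

Bochner's formula gives

$$
\begin{aligned}
\tfrac12\Delta q+h'\nabla Z\cdot\nabla q
&\ge\big(\tfrac12h'^2-hh''\big)q^2-\big(f'-2fh'/h\big)q\\
&\ge\tfrac12h'^2q^2+sq(q-5).
\end{aligned}
$$

Let $\eta$ be a standard cutoff that equals $1$ on $B_\rho$ and is supported in $B_{2\rho}$. At a positive maximum of $\eta^2q$,

$$
|\nabla q|\le\frac{Cq}{\rho\eta},\qquad \Delta q\le\frac{Cq}{\rho^2\eta^2}.
$$

If $q>5$ at that point, then $A=|h'|\rho\eta\sqrt q$ satisfies $A^2\le C+CA$, so $A\le C$. Hence

$$
\eta^2q\le\max\big(5,\ C(\delta\rho)^{-2}\big)\quad\text{everywhere}.
$$

Letting first $\rho\to\infty$ and then $\delta\to0$ gives $|\nabla u|^2\le20$.

*The gradient vanishes.* The function $g=\partial_iu$ is bounded and solves $\Delta g+Vg=0$. Choose logarithmic cutoffs $\eta_k$, equal to $1$ on $B_k$, with $\int|\nabla\eta_k|^2\to0$. Then

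$$
Q(\eta_k|g|)=Q(\eta_kg)=\int g^2|\nabla\eta_k|^2\to0 .
$$

The Cauchy–Schwarz inequality for the nonnegative form $Q$ shows that $|g|$ is a weak solution of $\Delta|g|+V|g|=0$. It is nonnegative and vanishes at $0$, so it vanishes identically by Harnack's inequality. Thus $u$ is constant. This is impossible, because $f(u(0))=\frac3{16}$. ∎

**Proposition 10.** Let $n_0=\lceil L_0^2\rceil$, and let $P$ be as in Theorem 2. Then, for some $R>0$, the configuration $RP$ has an unstable topological solution.

*Proof.* Assume $p_1\ne p_2$, and let $d=d(N)$. Choose $R_0<R_1$ so that $R_0|p_1-p_2|\le1$ and so that distinct points of $R_1P$ are at least $2d$ apart. Let $K$ be a closed disc containing the $d$-neighbourhood of $RP$ for every $R\in[R_0,R_1]$. Define

$$
\beta(s,R)=\inf_\Gamma\ \max_\Gamma s,
$$

where $\Gamma$ runs over the paths in $K$ from $Rp_1$ to $Rp_2$. This function is continuous on $C(K)\times[R_0,R_1]$.

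For a topological solution with $R=R_0$, the straight segment and (5) give $\beta<\frac14$. For $R=R_1$, every path crosses $\partial B_d(R_1p_1)$, so Lemma 6(b) gives $\beta\ge\frac12$. Proposition 7 provides a topological solution with $\beta(s,R)=\frac14$.

The number $\frac14$ is a critical value of $s$. Otherwise, for small $\delta>0$, the negative gradient flow of $s$ would carry the compact set $\{s\le\frac14+\delta\}$ into $\{s\le\frac14-\delta\}$ while fixing the vortices. Both sets lie in $K$ by Lemma 6(b), so we would have $\beta\le\frac14-\delta$.

By (5), a critical point with $s=\frac14$ is at distance more than $\sqrt{n_0}\ge L_0$ from every vortex. Lemma 9, applied around this point, shows that the solution is unstable. ∎

## 6. From an unstable solution to many solutions

A *subsolution* satisfies (1) with $\ge$ in the sense of distributions, and a *supersolution* satisfies it with $\le$. An *ordered pair* consists of a subsolution and a supersolution above it.

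Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Put

$$
\psi(x)=\chi(x)\log|x|^2\le0 .
$$

**Lemma 11.** Let $u$ be an unstable topological solution with configuration $P$, and let $x_0$ be a point that is not a vortex. For every sufficiently small $c\in(0,\frac1{10}]$, there are a disc $B$ and a neighbourhood $\mathcal U$ of $P$ with the following property. Each $P'\in\mathcal U$ has two ordered pairs, $(w^+,c)$ and $(w^0,w^-)$, both equal to $(-c,c)$ outside $B$, such that

$$
w^-(x_0)<u(x_0)<w^+(x_0). \tag{12}
$$

The disc $B$ contains $x_0$ and the points of $P'$.

*Proof.* Write $\mathcal N(w)=\Delta w+f(w)$, computed away from the vortices. The functions $w^\pm$ and $w^0$ will have exactly the logarithmic singularities required by (1), so it suffices to check the sign of $\mathcal N$.

Since $V\to-1$ at infinity, $-\Delta-V$ has essential spectrum $[1,\infty)$. Instability therefore gives a positive ground state $\phi\in H^2$ with

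$$
\Delta\phi+V\phi=\nu\phi,\qquad \nu>0 .
$$

By elliptic estimates, $u$ and $\phi$ tend to zero at infinity together with their gradients and Laplacians. Since $f''$ is bounded on $(-\infty,1]$, we can fix a small $\delta>0$ such that

$$
\pm\mathcal N(u\pm\delta\phi)\ge\tfrac12\delta\nu\phi>0 .
$$

For all small $c>0$ we then have $c<\delta\phi(x_0)$ and

$$
\pm\mathcal N(u\pm\delta\phi\mp c)\ge c/2 .
$$

Outside a fixed disc, this holds because $f'\le-\frac12$ on $[-\frac15,\infty)$. Inside that disc, it holds because $\phi$ has a positive lower bound.

For large $\rho$, the functions

$$
w^\pm=\chi(x/\rho)\,(u\pm\delta\phi)\mp c
$$

therefore satisfy $\pm\mathcal N(w^\pm)\ge c/4$ and (12). To pass from $P$ to $P'$, add

$$
\sum_j\big(\psi(x-p_j')-\psi(x-p_j)\big)
$$

to both functions. As $P'\to P$, the resulting changes in $e^{w^\pm}$ and in the regular part of $\Delta w^\pm$ tend to zero uniformly. So for $P'$ near $P$ we still have $\pm\mathcal N(w^\pm)>0$ and (12).

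The inequality $\mathcal N(w^+)>0$ excludes a positive maximum of $w^+$. Thus $w^+\le0<c$. The constant $c$ is a supersolution, so $(w^+,c)$ is an ordered pair.

Finally, for large $\ell$, set

$$
w^0=-c+\sum_j\psi\big((x-p_j')/\ell\big).
$$

The regular part of $\Delta w^0$ is $O(\ell^{-2})$. Where it is nonzero, all the distances $|x-p_j'|$ are at least $\ell/4$. At such points

$$
-c-N\log16\le w^0\le-c,
$$

so $f(w^0)$ has a positive lower bound independent of $\ell$. Since $f(w^0)\ge0$ everywhere, $w^0$ is a subsolution for large $\ell$.

Outside a fixed disc, $w^0<0<c=w^-$. Inside that disc, for large $\ell$,

$$
w^0=\sum_j\log|x-p_j'|^2-2N\log\ell-c\le w^- .
$$

These choices are uniform for $P'$ near $P$. It remains to take $B$ large enough. ∎

Consider now an ordered pair of this kind, or one assembled from several such pairs on disjoint discs. There is a solution $U$ between its two members, by the usual monotone iteration (compare [SY, CY]). Indeed, for $\Lambda>\sup_{t\le c}|f'(t)|$, the map

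$$
w\mapsto(\Lambda-\Delta)^{-1}\Big(\Lambda w+f(w)-4\pi\sum_j\delta_{p_j}\Big)
$$

preserves order on functions $w\le c$ in $L^1+L^\infty$. Its iterates, starting from the subsolution, increase to a solution below the supersolution. This works both in the plane and on a torus.

Outside the discs we have $|U|\le c$, so $\Delta U=a(x)U$ with $a\ge\frac12$. Comparison with the modified Bessel function $I_0$ gives

$$
|U(x)|\le\frac{c}{I_0(r/\sqrt2)},\qquad r=\text{the distance from $x$ to the discs}. \tag{13}
$$

In the plane, $U$ is therefore topological.

**Proof of Theorems 1(a) and 2.** Take the unstable solution $u$ from Proposition 8 or Proposition 10. The two pairs of Lemma 11, with $P'=P$, give topological solutions $U^\pm$ with

$$
U^-(x_0)<u(x_0)<U^+(x_0).\qquad∎
$$

**Proof of Theorem 1(b).** Write $N=N_1+\dots+N_k$, with $k=\lfloor N/9\rfloor$ and all $N_i\ge9$. Apply Proposition 8 and Lemma 11 to each $N_i$, using a common small $c$. Translate the polygons so that the corresponding discs are disjoint.

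In each disc, choose any configuration from the corresponding neighbourhood, and then either of its two ordered pairs. Extend by $(-c,c)$ outside the discs. This gives $2^k$ ordered pairs for the combined configuration, and hence $2^k$ topological solutions. They are distinct by (12). The combined configurations form a neighbourhood of a point in $(\mathbb R^2)^N$. ∎

**Proof of Corollary 4.** For small $\varepsilon$, the same discs embed disjointly in the torus $\varepsilon^{-1}\mathbb T$. The same $2^k$ pairs give $2^k$ distinct solutions of (1) on that torus. Rescale to $\mathbb T$ and use (13). ∎

## 7. Uniqueness for two vortices

**Proposition 12.** A topological solution with positive real weights of total $N\le2$ satisfies $Q(\varphi)>0$ for every nonzero $\varphi\in H^1(\mathbb R^2)$.

*Proof.* We first use Lemma 5 to compare $V$ with a radial step potential.

Let $\Omega=\{s<\frac45\}$, and write $|\Omega|=\pi r_0^2$. By (2),

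$$
\int_\Omega f(u)\le8\pi-\tfrac25\pi r_0 .
$$

Since $1+V=(1-s)^2+3f(u)$, inequality (3) then gives

$$
\int_\Omega(1+V)\le40\pi-\tfrac65\pi r_0 .
$$

The function $W=(V+\frac{12}{25})_+$ is positive exactly on $\Omega$, and $W\le b:=\frac18+\frac{12}{25}$. Hence

$$
\int W\le\pi\min\Big\{br_0^2,\ 40-\tfrac65r_0-\tfrac{13}{25}r_0^2\Big\}.
$$

Put $\rho=\frac{60}{11}$, so that $\frac98\rho^2+\frac65\rho=\frac{4842}{121}>40$. Using the first bound when $r_0\le\rho$ and the second when $r_0\ge\rho$, we get

$$
\int W\le b\pi\rho^2 .
$$

Let $g(r)$ be the symmetric decreasing rearrangement of $|\varphi|$. The bathtub principle gives $\int W\varphi^2\le b\int_{B_\rho}g^2$. Since $V\le W-\frac{12}{25}$, the Pólya–Szegő inequality yields

$$
\frac{Q(\varphi)}{2\pi}\ge
\int_0^\rho\Big(g'^2-\frac18g^2\Big)r\,dr+
\int_\rho^\infty\Big(g'^2+\frac{12}{25}g^2\Big)r\,dr. \tag{14}
$$

On each of the two intervals we use the identity

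$$
\int g'^2r\,dr=\int(g'+qg)^2r\,dr+\int\Big(q'+\frac qr-q^2\Big)g^2r\,dr-\big[rqg^2\big], \tag{15}
$$

with a suitable function $q(r)$.

*On $(0,\rho)$.* Take $q_1=-J'/J$, where $J(r)=J_0(r/\sqrt8)$ and $J_0$ is the Bessel function. We have $J>0$ on $[0,\rho]$, because $\rho/\sqrt8<2$. Also $q_1'+q_1/r-q_1^2=\frac18$. With $t=\rho^2/32=225/242$, the alternating series give

$$
J(\rho)\ge1-t+\frac{t^2}4-\frac{t^3}{36}+\frac{t^4}{576}-\frac{t^5}{14400}>0.2652,
$$

$$
-J'(\rho)\le\frac\rho{16}\Big(1-\frac t2+\frac{t^2}{12}-\frac{t^3}{144}+\frac{t^4}{2880}\Big)<0.2052 .
$$

Thus $q_1(\rho)<0.774$.

*On $(\rho,\infty)$.* Take $q_2=\kappa+h$, with $\kappa=0.69$ and $h=(2r+\frac34)^{-1}$. Then $\kappa^2<\frac{12}{25}$, and

$$
q_2'+\frac{q_2}r-q_2^2+\kappa^2=h\Big(\frac{1+3\kappa/4}{r}-3h\Big)>0 .
$$

Moreover $q_2(\rho)=0.69+\frac{44}{513}>0.775>q_1(\rho)$.

By (15), the right side of (14) is therefore at least

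$$
\int_0^\rho(g'+q_1g)^2r\,dr
+\rho\big(q_2(\rho)-q_1(\rho)\big)g(\rho)^2
+\Big(\frac{12}{25}-\kappa^2\Big)\int_\rho^\infty g^2r\,dr .
$$

All three terms are nonnegative, and they vanish together only if $g=0$. ∎

**Proof of Theorem 3.** Give each vortex the weight $\tau\in[0,1]$. Put $u_0=\sum\psi(x-p_j)$, so that

$$
\Delta u_0=4\pi\sum_j\delta_{p_j}-g_0,\qquad g_0\in C_c^\infty .
$$

With $u=\tau u_0+v$, the equation becomes

$$
\Phi(\tau,v):=\Delta v+f(\tau u_0+v)-\tau g_0=0 .
$$

The map $\Phi:[0,1]\times H^2\to L^2$ and its derivative $D_v\Phi$ are continuous. This remains true at $\tau=0$, because $\tau\mapsto e^{\tau u_0}-1$ is uniformly bounded and continuous into $L^2$, and $H^2\subset L^\infty$. Let $\mathcal Z$ be the zero set of $\Phi$. Every point of $\mathcal Z$ gives a topological solution.

For $\tau=0$, a topological solution is nonpositive and superharmonic, and hence is zero.

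For $\tau>0$, Lemma 6(b) shows that every topological solution has $s\ge\frac12$ outside a disc independent of $\tau$. There $\Delta u=a(x)u$, with

$$
a=\frac{s(1-s)}{|\log s|}\ge s^2\ge\frac14 .
$$

The maximum principle gives $|u|\le Ce^{-|x|/2}$ outside the disc. Since $\Delta v$ is uniformly bounded, it also gives a uniform bound for $v$ inside. Thus

$$
|v|+|\Delta v|\le Ce^{-|x|/2}\quad\text{in }\mathbb R^2,
$$

uniformly over all $\tau$ and all topological solutions. So every topological solution comes from a point of $\mathcal Z$. Interior estimates and dominated convergence show that $\mathcal Z$ is compact in $[0,1]\times H^2$.

At a point of $\mathcal Z$, the operator $D_v\Phi=\Delta+V$ is a compact perturbation of the isomorphism $\Delta-1$. It is injective by Proposition 12 when $\tau>0$, and it equals $\Delta-1$ when $\tau=0$. Hence it is invertible.

By compactness and the implicit function theorem, the number of topological solutions is finite and locally constant in $\tau$. It equals one at $\tau=0$, and therefore also at $\tau=1$. ∎
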